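\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}

\newcommand{\cF}{\mathcal F}

\title{Ramsey numbers versus cliques and versus graphs of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s, Faudree, Rousseau and Schelp asked whether $R(G,K_t)=O(t^2)$ forces $R(G,H)=O(e(H))$ for all graphs $H$ without isolated vertices.
We prove that the conclusion follows from $R(G,K_t)=O(t^\gamma)$ whenever $\gamma<5/4$, and that for $\gamma=2$ it holds for regular $H$ up to one logarithmic factor.
When $G$ may be replaced by a family of graphs, we determine the best possible exponent of $e(H)$ for every $\gamma$, and the threshold $5/4$ is sharp.
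Along the way we find the order of magnitude of the number of $r$-cliques which forces a graph to contain every $n$-vertex graph of maximum degree $\Delta$.
\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $N$ for which each red-blue colouring of $K_N$ has a red $G$ or a blue $H$.
A classical theme is to estimate it in terms of numbers of edges.
In the diagonal case, Sudakov~\cite{Sud11} showed that $R(H,H)\le 2^{O(\sqrt m)}$ if $H$ has $m$ edges and no isolated vertices.

We consider the case in which $G$ is fixed and $H$ ranges over all such graphs.
For the triangle, Goddard and Kleitman~\cite{GK94} and Sidorenko~\cite{Sid93} proved Harary's conjecture that the maximum of $R(K_3,H)$ is $2m+1$.
Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS93} called $G$ \emph{Ramsey size-linear} if the corresponding maximum for $G$ is $O(m)$.
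Completing the solution of one of their problems, Cambie, Freschi, Morawski, Petrova and Pokrovskiy~\cite{CFMPP} showed that for a cycle $C_k$ and large $m$ the maximum equals $2m+\lfloor (k-1)/2\rfloor$, and is attained by a matching.
For $G=K_s$ with $s\ge4$ it is $m^{(s-1)/2+o(1)}$, by results of Sudakov~\cite{Sud07} and Brada\v{c}~\cite{Bra26}, and this exponent is attained by cliques.

In these examples, the growth rate of the maximum can be read off from the single sequence $R(G,K_t)$.
Is that a general phenomenon?
The following question is Problem 568 in the database of Erd\H{o}s problems~\cite{Bloom}.

\begin{ques}[Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS93}]\label{q}
If $R(G,K_t)=O(t^2)$, must $G$ be Ramsey size-linear?
\end{ques}

The original formulation also assumes a linear bound for trees, which always holds by a theorem of Chv\'atal~\cite{Chv77}.
Under the hypothesis of Question~\ref{q}, the inclusion $H\subseteq K_{2m}$ gives $R(G,H)=O(m^2)$.
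If $H$ has $n$ vertices and maximum degree $\Delta$, then the recent inequality $R(G,H)\le 2nR(G,K_{4\Delta})^2$ of Dragani\'c and Sudakov~\cite{DS26} gives $R(G,H)=O(n\Delta^4)$.

In this paper we determine how much can be deduced from a bound against cliques alone.
To make this precise, we allow a family $\cF$ of graphs in place of $G$, and define $R(\cF,H)$ by asking for a red copy of some member of $\cF$ or a blue copy of $H$.
For $\gamma>1$, consider the sequence
\begin{equation}\label{eq:rec}
u_0=0,\qquad u_1=1,\qquad (\gamma-1)u_i=u_{i-1}-u_{i-2}\quad\text{for } i\ge2 .
\end{equation}
Let $M$ be its first term $u_k$ with $u_{k+1}\le u_k$, and let $M=\infty$ if there is none.
Put
\[
\psi(\gamma):=1+\frac{\gamma-1}{2M}.
\]
Then $\psi(\gamma)=1$ if and only if $\gamma\le5/4$ (Lemma~\ref{lem:seq}).
Moreover, $\psi(\gamma)=1+(\gamma-1)^2/2$ for $3/2\le\gamma\le2$, and $\psi(\gamma)=(\gamma+1)/2$ for $\gamma\ge2$.

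\begin{theorem}\label{thm:main}
Let $\gamma>1$ and $\varepsilon>0$, and let $H$ range over graphs without isolated vertices.
\begin{enumerate}
\item[(a)] If $R(\cF,K_t)=O(t^\gamma)$ and $\gamma<5/4$, then $R(\cF,H)=O\big(|H|^{1/4}e(H)^{3/4}\big)=O(e(H))$.
\item[(b)] If $R(\cF,K_t)=O(t^\gamma)$, then $R(\cF,H)=O\big(e(H)^{\psi(\gamma)+\varepsilon}\big)$.
\item[(c)] If $\gamma>5/4$, then there is a family $\cF$ with $R(\cF,K_t)=O(t^\gamma)$ such that $R(\cF,H)\ge e(H)^{\psi(\gamma)-\varepsilon}$ for infinitely many $H$.
\end{enumerate}
\end{theorem}

So every graph $G$ whose exponent against cliques is below $5/4$ is Ramsey size-linear, and for such $G$ the $m$-edge graphs maximising $R(G,H)$ have bounded average degree.
Under the hypothesis of Question~\ref{q} we obtain $R(G,H)\le m^{3/2+o(1)}$.
We stress that this falls short of settling Question~\ref{q}, because the families in (c) are infinite.
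What (c) shows is that neither $5/4$ nor $3/2$ can be improved by an argument which uses only the clique bound and not the finiteness of $G$.

The graphs $H$ in (c) have degrees of many different orders of magnitude.
For regular graphs almost nothing is lost.

\begin{theorem}\label{thm:regular}
Let $\gamma>1$ and suppose that $R(\cF,K_t)=O(t^\gamma)$.
Then every graph $H$ with $n$ vertices and maximum degree $\Delta\ge1$ satisfies $R(\cF,H)=O\big(n(\Delta\log 2\Delta)^{\gamma-1}\big)$.
\end{theorem}

For regular $H$ with $m$ edges, this bound is $O(m)$ if $\gamma<2$, it is $O(m\log 2m)$ if $\gamma=2$, and it is $m^{\gamma/2+o(1)}$ if $\gamma>2$.
Thus, for every $G$, the largest exponent among regular graphs is attained by cliques or by matchings.

Theorem~\ref{thm:regular} rests on an optimal form of the key theorem of Dragani\'c and Sudakov~\cite{DS26}.
They proved that an $N$-vertex graph with $2n^{2\Delta}N^{2\Delta}$ cliques of order $4\Delta$ contains every $n$-vertex graph of maximum degree at most $\Delta$.

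\begin{theorem}\label{thm:cliques}
Let $r\ge\Delta\ge1$ and $N\ge2n$.
If a graph on $N$ vertices has more than
\[
(4\Delta)^\Delta\, 2^r\,(2n)^{r-\Delta}N^{\Delta}
\]
ordered $r$-cliques, then it contains every graph with $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

This is tight for all $r\ge \Delta$, up to a factor depending only on $r$ and $\Delta$.
Indeed, let $n=k(\Delta+1)$ with $k$ large, and join $K_{k-1}$ completely to a balanced complete $\Delta$-partite graph on $N-k+1$ vertices.
The resulting graph has $\Omega_{r,\Delta}(n^{r-\Delta}N^\Delta)$ cliques of order $r$, but it does not contain $k$ disjoint copies of $K_{\Delta+1}$.

Section~\ref{sec:prelim} collects the preliminary results, and the theorems are proved in Section~\ref{sec:main}.
For the upper bounds in Theorem~\ref{thm:main}, we turn the clique bound into a nested sequence of sets with fewer and fewer red edges (Lemma~\ref{lem:sparse}), and place the vertices of larger degree in the smaller sets (Lemma~\ref{lem:greedy}).
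Each new set costs a factor in size which takes no account of the progress already made, and balancing these costs leads to~\eqref{eq:rec}.
For the lower bound we construct a colouring in which this apparent waste cannot be avoided.

\smallskip

\textbf{Notation and terminology.}
We write $|G|$, $e(G)$ and $\alpha(G)$ for the number of vertices, the number of edges and the independence number of a graph $G$, and we put $[k]=\{1,\dots,k\}$.
An ordered $r$-clique is a sequence of $r$ distinct pairwise adjacent vertices.
A colouring means a red-blue edge-colouring of a complete graph.
It is \emph{$\cF$-free} if it has no red copy of a member of $\cF$.
Logarithms are natural unless a base is shown.
Implicit constants may depend on $\cF$, $\gamma$ and $\varepsilon$, but never on $H$.
Throughout, $x:=\gamma-1>0$, and when $R(\cF,K_t)=O(t^\gamma)$ we fix $A\ge1$ such that $R(\cF,K_t)\le At^\gamma$ for all $t\ge1$.

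\section{Preliminary results}\label{sec:prelim}

We use the following standard observation.
If $|U|\ge R\ge t$ and every $R$-subset of $U$ contains a blue $K_t$, then by double counting the number of blue copies of $K_t$ in $U$ is at least
\begin{equation}\label{eq:count}
\binom{|U|}{t}\Big/\binom Rt\ge\Big(\frac{|U|}{R}\Big)^t .
\end{equation}

Our first lemma finds large sets with few red edges.
It uses the counting algorithm of Kleitman and Winston~\cite{KW82}.
The link between such counts and Ramsey numbers is familiar from the lower bounds of Alon and R\"odl~\cite{AR05} and of Mubayi and Verstraete~\cite{MV24}.
Call a non-empty set $W$ \emph{$d$-sparse} if each of its vertices has at most $|W|/(2d)$ red neighbours in $W$.

\begin{lemma}\label{lem:sparse}
Suppose that $R(\cF,K_t)=O(t^\gamma)$ and let $y>x$.
There is $c\in(0,1)$ such that for every real $d\ge1$, every non-empty vertex set $U$ in an $\cF$-free colouring has a $d$-sparse subset of size at least $cd^{-y}|U|$.
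\end{lemma}

\begin{proof}
Let $c\le1/e$ and $\delta=cd^{-y}$, and suppose that $U$ has no $d$-sparse subset of size at least $\delta|U|$.
Put
\[
\ell=\lceil\log(1/\delta)\rceil,\qquad f=\lceil2d\rceil\ell,\qquad t=f\ell,\qquad R=\lceil At^\gamma\rceil .
\]
We first show that $\delta\ge c_1t^{-x}$ for some $c_1>0$ depending only on $A$ and $\gamma$.

Suppose that $|U|<R$, and let $a$ be the order of a largest blue clique in $U$.
Then $|U|<R(\cF,K_{a+1})\le A(2a)^\gamma$.
As blue cliques are $d$-sparse, we get $\delta>a/|U|\ge R^{1/\gamma-1}/(2A)$, which is of the required form.

Now suppose that $|U|\ge R$.
Given a blue $t$-clique $I\subseteq U$, start with $W=U$ and $S=\emptyset$, and repeat the following step while $|W|\ge\delta|U|$.
Take a vertex $v$ of maximum red degree in $W$, breaking ties by a fixed order.
If $v\in I$, add $v$ to $S$ and delete $v$ and its red neighbours from $W$; otherwise delete only $v$.
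Since $W$ is not $d$-sparse, each addition to $S$ multiplies $|W|$ by less than $1-1/(2d)$, so at the end $|S|\le f$.
The final set $W$ contains $I\setminus S$.
It is determined by $S$, because running the procedure with $S$ in place of $I$ produces the same steps.
Hence the number of blue $t$-cliques in $U$ is at most
\[
\sum_{j=0}^f\frac{|U|^j}{j!}\cdot\frac{(\delta|U|)^{t-j}}{(t-j)!}\le\delta^{-f}\,\frac{(2\delta|U|)^t}{t!}\le\Big(\frac{2e^2\delta|U|}{t}\Big)^t,
\]
where we used $\delta^{-f}\le e^t$.
Comparing this with~\eqref{eq:count} gives $\delta\ge t/(2e^2R)$, as required.

Since $t\le12d\log^2(1/\delta)$, it follows that
\[
c_1(12d)^{-x}\le\delta\log^{2x}(1/\delta)\le C_1\delta^{x/y}=C_1c^{x/y}d^{-x},
\]
where $C_1$ depends only on $x$ and $y$.
This is a contradiction if $c$ is small enough.
\end{proof}

Next we embed $H$ in order of decreasing degree, in the manner of \cite[Section~2]{BGS24}.

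\begin{lemma}\label{lem:greedy}
Let $H$ be a graph with $m$ edges, and let $1\le d_1<\dots<d_k$ with $d_k\ge\sqrt{2m}$.
Suppose that a colouring has sets $W_1\supseteq\dots\supseteq W_k$ such that each $W_i$ is $d_i$-sparse, $|W_1|\ge2|H|$, and $|W_i|\ge4m/d_{i-1}$ for $i\ge2$.
Then it contains a blue copy of $H$.
\end{lemma}

\begin{proof}
Order the vertices of $H$ by non-increasing degree.
The $j$th vertex has at most $\min\{j,2m/j\}\le d_k$ earlier neighbours.
We embed the vertices in this order, mapping $v$ into $W_i$, where $i$ is the least index with $\deg(v)\le d_i$, or $i=k$ if there is none.

When $v$ is reached, all earlier images lie in $W_i$.
The vertex $v$ has at most $d_i$ earlier neighbours, and their images have at most $|W_i|/2$ red neighbours in $W_i$ in total.
The number of earlier vertices is less than $|H|$.
If $i\ge2$ it is also less than $2m/d_{i-1}$, as $\deg(v)>d_{i-1}$.
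So fewer than $|W_i|/2$ vertices have been used, and a suitable image for $v$ remains.
\end{proof}

Finally, we record the properties of the sequence~\eqref{eq:rec}.

\begin{lemma}\label{lem:seq}
\begin{enumerate}
\item[(i)] For every $i\ge1$ we have $x(u_1+\dots+u_i)=u_{i-1}+x$.
\item[(ii)] If $x\le1/4$, then $u_{i}\ge2u_{i-1}$ for all $i\ge1$. If $x>1/4$, then $M$ is finite.
\item[(iii)] Let $x>1/4$, $a\ge0$ and $0=s_0<s_1<\dots<s_q$. If $x(s_1+\dots+s_j)\le s_{j-1}+a$ for every $j\in[q]$, then $xs_q\le aM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first half of (ii) follow from~\eqref{eq:rec} by induction.
Let $x>1/4$ and suppose that the sequence is strictly increasing.
For $i\ge2$, the ratios $\lambda_i=u_i/u_{i-1}>1$ satisfy $x\lambda_{i+1}=1-1/\lambda_i\le\lambda_i/4$.
So they tend to zero, a contradiction.

For (iii), let $k$ be the least index with $u_{k+1}\le u_k$, and put $v_i=u_{\min\{i,k\}}$.
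The sequence $(v_i)$ is non-decreasing and bounded by $M$, and
\begin{equation}\label{eq:dual}
xv_i\ge v_{i-1}-v_{i-2}\qquad\text{for all }i\ge2 .
\end{equation}
Indeed, equality holds for $i\le k$, the case $i=k+1$ follows from $u_k\ge u_{k+1}$, and for larger $i$ the right-hand side is zero.
Multiply the $j$th inequality in the hypothesis by $v_{q-j+1}-v_{q-j}$ and sum over $j$.
This gives
\[
\sum_{l=1}^q xv_{q-l+1}s_l\le\sum_{l=1}^{q-1}(v_{q-l}-v_{q-l-1})s_l+av_q .
\]
By~\eqref{eq:dual} and $v_1=1$, we obtain $xs_q\le av_q\le aM$.
\end{proof}

\section{Main proofs}\label{sec:main}

We begin with the upper bounds for arbitrary $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $H$ have $n$ vertices, $m$ edges and no isolated vertices, so that $n\le2m$.
Consider an $\cF$-free colouring of $K_N$.
Given $y>x$ and $1\le d_1<\dots<d_k$, repeated use of Lemma~\ref{lem:sparse} gives sets $W_1\supseteq\dots\supseteq W_k$ such that $W_i$ is $d_i$-sparse and
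\begin{equation}\label{eq:nested}
|W_i|\ge c^i(d_1\cdots d_i)^{-y}N .
\end{equation}
It remains to choose the parameters so that Lemma~\ref{lem:greedy} applies.

For (a), fix $y$ with $x<y<1/4$.
Put $D=4m/n\ge2$ and $d_i=D^{2^{i-1}}$, and choose $k$ with $d_k\ge\sqrt{2m}$.
Let $N\ge CnD^{3/4}$, where $C$ is a large constant.
Then $|W_1|\ge Ccn\ge2n$.
For $i\ge2$ we have $4m/d_{i-1}=nD^{1-2^{i-2}}$, so~\eqref{eq:nested} gives
\[
\frac{|W_i|}{4m/d_{i-1}}\ge Cc^iD^{(1/4-y)(2^i-1)}\ge Cc^i2^{(1/4-y)(2^i-1)} .
\]
This is at least $1$ for all $i$ if $C$ is large in terms of $c$ and $y$.
Hence $R(\cF,H)=O(nD^{3/4})=O(n^{1/4}m^{3/4})$.

For (b), use Lemma~\ref{lem:seq}(ii) to fix $k$ with $u_1<\dots<u_k$ and $1+x/(2u_k)\le\psi(\gamma)+\varepsilon/2$.
Put $y=x+\varepsilon/k$, and for $0\le i\le k$ let $s_i=u_i/u_k$ and $d_i=(2m)^{s_i/2}$.
By Lemma~\ref{lem:seq}(i),
\[
y(s_1+\dots+s_i)\le s_{i-1}+x/u_k+\varepsilon\qquad\text{for all }i\in[k].
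\]
So if $N\ge2c^{-k}(2m)^{\psi(\gamma)+\varepsilon}$, then~\eqref{eq:nested} gives $|W_i|\ge4m/d_{i-1}$ for all $i\in[k]$.
In particular $|W_1|\ge4m\ge2n$.
As $d_k=\sqrt{2m}$, Lemma~\ref{lem:greedy} gives a blue copy of $H$.
\end{proof}

For the lower bound, we take one partition of the vertex set for each scale of red density, and we choose these partitions independently.
A part of any one partition is sparse enough to supply the blue cliques needed at its scale.
However, a blue copy of our graph $H$ has to lie largely in intersections of parts from several partitions, and these are too small.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
As $x>1/4$, the number $M$ is finite.
We may assume that $\varepsilon<1$.
Let $L$ be a positive integer and put $a=\lceil xL/M\rceil-1$.
We fix $L$ so large that
\begin{equation}\label{eq:L}
a\ge3\qquad\text{and}\qquad\frac{2L+a}{2L+6}\ge\psi(\gamma)-\varepsilon .
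\end{equation}
Put $K=2L+a+1$, and let $\cF$ be the family of all graphs $F$ with
\[
\alpha(F)<\frac{|F|^{1/\gamma}}{4K+2}.
\]
If a colouring on at least $((4K+2)t)^\gamma$ vertices has no blue $K_t$, then its red graph belongs to $\cF$.
Thus $R(\cF,K_t)=O(t^\gamma)$.

Let $b$ be a large integer and let $V$ be a set of $N=b^{2L+a}$ vertices.
For each $l\in[L]$, give every vertex an \emph{$l$th label}, chosen uniformly from a set of size $\lceil b^{xl}\rceil$.
The \emph{level} of a pair of vertices is the largest $l$ for which their $l$th labels agree, or $0$ if there is no such $l$.
A pair of level $l<L$ is coloured red with probability $b^{-l-2}$, and all remaining pairs are blue.

Let $H$ be a random graph whose vertex set is the disjoint union of sets $A_0,\dots,A_L$ with $|A_i|=b^{2L+2-i}$.
For $i<j$, each pair in $A_i\times A_j$ is an edge with probability $b^{i+3}/|A_j|\le1$, and there are no other edges.
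All random choices are made independently.
For $\Lambda\subseteq[L]$, write $\sigma(\Lambda)=x\sum_{l\in\Lambda}l$.

\begin{claim}\label{cl:random}
With probability tending to $1$ as $b\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] For every $\Lambda\subseteq[L]$, at most $b\max\{1,Nb^{-\sigma(\Lambda)}\}$ vertices have any prescribed labels at the indices in $\Lambda$.
\item[(ii)] Let $0\le l<L$, and let $Z$ be a non-empty set of at most $b^{l+1}$ vertices in which all pairs have level at least $l$. Then $Z$ spans fewer than $K|Z|$ red edges.
\item[(iii)] Let $i<j$, and let $\varphi\colon A_i\cup A_j\to V$ be an injection which maps every edge of $H$ between $A_i$ and $A_j$ to a blue pair. Then $\varphi$ maps at most $|A_i||A_j|/(2L^2)$ pairs of $A_i\times A_j$ to pairs of level at most $i$.
\item[(iv)] $e(H)\le b^{2L+6}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:random}]
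The count in (i) is binomial with mean at most $\mu=\max\{1,Nb^{-\sigma(\Lambda)}\}$.
So it exceeds $b\mu$ with probability at most $(e/b)^b$, and the number of possible prescriptions is polynomial in $b$.
From now on we condition on the labels.

In (ii), each pair in $Z$ is red with probability at most $p=b^{-l-2}$, and $z=|Z|$ satisfies $zp\le1/b$.
The probability that $Z$ spans at least $Kz$ red edges is at most $(ezp/(2K))^{Kz}\le b^{-Kz}$.
A union bound gives a failure probability of at most $L\sum_{z\ge1}N^zb^{-Kz}=L\sum_{z\ge1}b^{-z}=o(1)$.

For (iii), fix an injection $\varphi$ which maps more than $|A_i||A_j|/(2L^2)$ pairs to pairs of level at most $i$.
Each of these pairs is, independently of the others, an edge of $H$ with a red image with probability at least $(b^{i+3}/|A_j|)\cdot b^{-i-2}=b/|A_j|$.
The probability that this never happens is at most $\exp(-b|A_i|/(2L^2))$.
There are at most $N^{2|A_i|}=\exp(O(|A_i|\log b))$ injections, so a union bound applies.

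Finally, the expected number of edges between any two parts of $H$ is $b^{2L+5}$, and (iv) follows from Markov's inequality.
\end{proof}

Fix a colouring and a graph $H$ with these properties.

\begin{claim}\label{cl:red}
The colouring is $\cF$-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:red}]
It is enough to find a blue clique of order at least $|U|^{1/\gamma}/(4K+2)$ in every non-empty set $U\subseteq V$.
Let $l\in\{0,\dots,L\}$ be largest with $b^{\gamma l}\le|U|$.
Let $U'$ be a largest subset of $U$ on which the $l$th label is constant, with $U'=U$ if $l=0$.
Then
\[
|U'|\ge\frac{|U|}{2b^{xl}}\ge\frac{|U|^{1/\gamma}}2 .
\]
If $l=L$, then $U'$ is a blue clique.
Otherwise $|U|^{1/\gamma}<b^{l+1}$, so we can choose $Z\subseteq U'$ with $|U|^{1/\gamma}/2\le|Z|\le b^{l+1}$.
By Claim~\ref{cl:random}(ii) and Tur\'an's theorem, $Z$ contains a blue clique of order at least $|Z|/(2K+1)$.
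\end{proof}

\begin{claim}\label{cl:blue}
If $b$ is large enough, then the colouring has no blue copy of $H$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:blue}]
Suppose that $\varphi$ embeds $H$ in blue.
For $0\le i\le L$, choose $z_i\in\varphi(A_i)$ uniformly and independently.
Let $\Lambda_i$ be the set of indices $l\in[L]$ such that $z_i$ shares its $l$th label with some $z_j$, $j\ne i$.

Fix $i$ and a set $\Lambda$ with $\sigma(\Lambda)>i+a$, and reveal all $z_j$ with $j\ne i$.
If $\Lambda_i=\Lambda$, then the labels of $z_i$ on $\Lambda$ follow one of at most $L^L$ prescriptions.
By Claim~\ref{cl:random}(i), each prescription is met by at most $b^{2L+1-i}=|A_i|/b$ vertices.
So $\Lambda_i=\Lambda$ has probability at most $L^L/b$.
Also, by Claim~\ref{cl:random}(iii), with probability at least $1/2$ every pair $z_iz_j$ with $i<j$ has level greater than $i$.
We can therefore fix $z_0,\dots,z_L$ such that
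\begin{align}
&\sigma(\Lambda_i)\le i+a&&\text{for all }i,\label{eq:budget}\\
&z_iz_j\text{ has level at least }i+1&&\text{for all }i<j.\label{eq:level}
\end{align}
Note that the level of $z_iz_j$ belongs to both $\Lambda_i$ and $\Lambda_j$.

For $s\in[L]$, let $g(s)$ be the least $i$ such that $\Lambda_i$ has an element which is at least $s$.
Applying~\eqref{eq:level} to $z_{s-1}z_L$ shows that $g(s)$ exists and that $g(s)<s$.
Iterating $g$ from $L$, we obtain integers $0=s_0<s_1<\dots<s_q=L$ with $s_{j-1}=g(s_j)$ for all $j\in[q]$.

Fix $j\in[q]$ and put $i=s_{j-1}$.
By the definition of $g$, the set $\Lambda_i$ has an element which is at least $s_j$.
For $1\le l<j$, consider the pair $z_hz_i$ with $h=s_l-1<i$.
Its level is at least $s_l$ by~\eqref{eq:level}.
Its level is less than $s_{l+1}$, since it belongs to $\Lambda_h$ and $h<g(s_{l+1})$.
Hence $\Lambda_i$ meets each of the disjoint intervals
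\[
[s_1,s_2),\ \dots,\ [s_{j-1},s_j),\ [s_j,L].
\]
By~\eqref{eq:budget}, it follows that $x(s_1+\dots+s_j)\le s_{j-1}+a$.
This holds for every $j\in[q]$, so Lemma~\ref{lem:seq}(iii) gives $xL\le aM$, contrary to the choice of $a$.
\end{proof}

Let $H'$ be obtained from $H$ by deleting its isolated vertices.
As $a\ge3$, we have $|H|\le N$, so the colouring has no blue copy of $H'$ either.
By Claim~\ref{cl:random}(iv) and~\eqref{eq:L},
\[
R(\cF,H')>b^{2L+a}\ge e(H')^{\psi(\gamma)-\varepsilon}.
\]
Letting $b\to\infty$ gives infinitely many such graphs $H'$.
\end{proof}

We turn to graphs of bounded degree.
The scheme of embedding in rounds along a fixed clique, while keeping every unembedded vertex away from bad outcomes, is due to Dragani\'c and Sudakov~\cite{DS26}.
The new point is that in each round, vertices with more candidates go first.
A round in which a vertex is displaced by a neighbour then costs nothing in a suitably weighted count.

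\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $\Gamma$ be the host graph, and let $H$ have $n$ vertices and maximum degree at most $\Delta$.
A \emph{record} is a sequence $\rho=((i_1,y_1),\dots,(i_s,y_s))$ with $0\le s\le\Delta$, where $1\le i_1\le\dots\le i_s\le r$ and $y_1,\dots,y_s\in V(\Gamma)$.
We call $i_j$ the \emph{round} of the $j$th entry.

Let $W=(w_1,\dots,w_r)$ be a sequence of vertices of $\Gamma$.
For $i\in[r]$, let $C_i(\rho)$ be the common neighbourhood of $w_{i+1},\dots,w_r$ and of all $y_j$ with $i_j<i$.
Give the first entry of round $i$, if there is one, the weight $1/\max\{2n,|C_i(\rho)|\}$, and give every further entry of round $i$ the weight $1/(2n)$.
For fixed $W$, the weight of an entry depends only on its round and on the preceding entries.
The weight of $\rho$ is the product of the weights of its entries.
We call $\rho$ \emph{bad} for $W$ if, for every $i\in[r]$,
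\begin{equation}\label{eq:bad}
w_i\in C_i(\rho),\qquad\text{and $\rho$ has an entry of round $i$ if }|C_i(\rho)|\ge2n .
\end{equation}

\begin{claim}\label{cl:clique}
For some ordered $r$-clique $W$, the bad records have total weight less than $(2\Delta)^{-\Delta}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:clique}]
Fix a record $\rho$ of length $s$, with $k_i$ entries of round $i$.
Let $f_i$ be the product of the weights of these $k_i$ entries if~\eqref{eq:bad} holds for $i$, and let $f_i=0$ otherwise.
Then $f_i$ depends only on $w_i,\dots,w_r$, while $C_i(\rho)$ depends only on $w_{i+1},\dots,w_r$.
For any choice of the latter vertices,
\[
\sum_{w_i}f_i\le(2n)^{1-k_i}.
\]
Indeed, if $k_i=0$ then at most $2n$ terms are non-zero, and each equals $1$.
If $k_i\ge1$ then at most $|C_i(\rho)|$ terms are non-zero, and each is at most $(2n)^{1-k_i}/|C_i(\rho)|$.
Summing $f_1\cdots f_r$ over $w_1$, then over $w_2$, and so on, we see that the weight of $\rho$, summed over all $W$ for which it is bad, is at most $(2n)^{r-s}$.

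There are $\binom{r+s-1}{s}N^s$ records of length $s$.
As $N\ge2n$, the total weight of all bad records over all $W$ is at most
\[
\sum_{s=0}^\Delta\binom{r+s-1}{s}N^s(2n)^{r-s}\le\binom{r+\Delta}{\Delta}(2n)^{r-\Delta}N^\Delta\le2^{r+\Delta}(2n)^{r-\Delta}N^\Delta .
\]
The claim follows by averaging over the ordered $r$-cliques.
\end{proof}

Fix such a clique $W$.
For a record $\rho$, let $\Phi(\rho)$ be the sum, over all bad records which begin with $\rho$, of the product of the weights of the entries after $\rho$.
Then $\Phi(\emptyset)<(2\Delta)^{-\Delta}$, and $\Phi(\rho)\ge1$ if $\rho$ is bad.
Moreover, if an entry of round $i$ can be appended to $\rho$ and would receive weight $\omega$, then
\begin{equation}\label{eq:potential}
\omega\sum_{y\in V(\Gamma)}\Phi\big(\rho,(i,y)\big)\le\Phi(\rho).
\end{equation}

We embed $H$ in rounds $1,\dots,r$.
Each unembedded vertex $v$ has a record $\rho_v$, initially empty, to which $(i,y)$ is appended whenever a neighbour of $v$ is mapped to $y$ in round $i$.
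The \emph{candidates} of $v$ in round $i$ are the vertices of $C_i(\rho_v)$, a set which does not change during the round.
In round $i$, we go through the unembedded vertices with at least $2n$ candidates, in non-increasing order of their number of candidates.
When $v$ is reached, we skip it if one of its neighbours has already been embedded in this round.
Otherwise we map it to an unused candidate $y$ such that
\begin{equation}\label{eq:step}
\Phi\big(\rho_u,(i,y)\big)\le2\Delta\,\Phi(\rho_u)\qquad\text{for every unembedded neighbour $u$ of $v$.}
\end{equation}

To see that such a $y$ exists, let $p\ge2n$ be the number of candidates of $v$, and let $u$ be an unembedded neighbour of $v$.
If $\rho_u$ has no entry of round $i$, then $u$ has at most $p$ candidates, since otherwise it would have been reached before $v$ and embedded.
So in every case the new entry of $\rho_u$ has weight at least $1/p$.
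By~\eqref{eq:potential}, at most $p/(2\Delta)$ choices of $y$ violate~\eqref{eq:step} for $u$.
Thus at most $p/2$ candidates violate~\eqref{eq:step}, and fewer than $n\le p/2$ candidates have been used.

The vertices embedded in any one round are independent in $H$, so the map is at all times a partial embedding.
Suppose that $v$ is still unembedded after round $r$.
Every image chosen before round $i$ is adjacent to $w_i$, and $W$ is a clique, so $w_i\in C_i(\rho_v)$ for all $i$.
If $|C_i(\rho_v)|\ge2n$, then $v$ was skipped in round $i$, so $\rho_v$ has an entry of that round.
Hence $\rho_v$ is bad, and $\Phi(\rho_v)\ge1$.
But~\eqref{eq:step} gives $\Phi(\rho_v)\le(2\Delta)^\Delta\Phi(\emptyset)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Put $\lambda=\lceil\log_24\Delta\rceil\ge2$, $t=\lambda\Delta$ and $B=At^{x}$.
It suffices to show that $R(\cF,H)=O(Bn)$.
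If $n\le t$, then $R(\cF,H)\le An^\gamma\le Bn$, so assume that $n>t$.

Let $C\ge2$ be a large constant, and consider an $\cF$-free colouring on $N=\lceil CBn\rceil$ vertices.
By~\eqref{eq:count} with $R=\lceil Bt\rceil\le2Bt\le N$, the number of ordered blue $t$-cliques is at least $t!(N/R)^t\ge(N/(2eB))^t$.
The threshold in Theorem~\ref{thm:cliques} with $r=t$ equals $(4n)^t(2\Delta N/n)^\Delta$.
So there is a blue copy of $H$ provided that
\[
\Big(\frac{N}{8eBn}\Big)^\lambda>\frac{2\Delta N}{n}.
\]
The left-hand side is at least $(C/(8e))^\lambda$.
Since $\Delta\le t\le4^\lambda$, the right-hand side is at most $4C\Delta B\le4CA\cdot4^{\gamma\lambda}$.
As $\lambda\ge2$, the inequality holds once $C$ is large in terms of $A$ and $\gamma$.
\end{proof}

\end{document}
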